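\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hd}{\dot{H}^1}
\newcommand{\G}{\mathcal{G}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The quintic NLS on perturbations of $\R^3$]{A short proof of Jao's theorem for the quintic NLS on perturbations of $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jao proved that the defocusing quintic Schr\"odinger equation is globally wellposed in the energy space for every nontrapping, compactly supported perturbation of the Euclidean metric on $\R^3$, with global spacetime bounds if the perturbation is small in $C^3$. We give a simpler proof of both statements, which constructs neither a parametrix nor a profile decomposition. The geometric input is that a linear wave, wherever and at whatever scale it starts, has little mass in any ball of radius $o(t)$ at large rescaled times $t$. This follows from one commutator computation and the virial identity.
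\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{e:nls}
i\partial_t u+\Delta_g u=|u|^4u,\qquad u(0)=u_0\in\Hd(\R^3),
\end{equation}
for the Laplace--Beltrami operator of a Riemannian metric $g$ on $\R^3$. Its solutions conserve the energy
\[
E(u)=\int_{\R^3}\frac12|du|_g^2+\frac16|u|^6\,dg,\qquad dg=\sqrt{\det g}\,dx.
\]

For the Euclidean metric $\delta$, both the equation and the energy are invariant under the scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$. Global spacetime bounds in that case are due to Bourgain~\cite{Bo} for radial data and to Colliander, Keel, Staffilani, Takaoka and Tao~\cite{CKSTT} in general. For other metrics, their theorem describes a concentrated solution only for a very short time. After that one needs linear decay, and the usual $L^1\to L^\infty$ estimate is false when there are conjugate points~\cite{HW}. Jao overcame this difficulty and proved the following result.

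\begin{thm}[Jao~\cite{J}]\label{t:main}
Let $g$ be a smooth nontrapping metric on $\R^3$ with $g=\delta$ outside the unit ball. Then \eqref{e:nls} has a unique global solution for each $u_0\in\Hd$. There is also an $\varepsilon>0$ such that, if $\|g-\delta\|_{C^3}\le\varepsilon$, all solutions satisfy
\[
\|u\|_{L^{10}_{t,x}(\R\times\R^3)}\le C(E(u_0)).
\]
\end{thm}

Uniqueness holds in $C_t\Hd_x\cap L^{10}_{t,\mathrm{loc}}L^{10}_x$. The number $\varepsilon$ is absolute. As in~\cite{J}, the metric is fixed and all other constants may depend on it.

The only earlier proof we know is the one in~\cite{J}. It follows the concentration compactness method of Kenig and Merle~\cite{KM}, in the form that Killip, Visan and Zhang~\cite{KVZ} developed for exterior domains. Linear decay is obtained there from the dispersive estimate of Burq, G\'erard and Tzvetkov~\cite{BGT}, a wavepacket parametrix valid for all times, and a measure estimate for the exponential map. The nonlinear argument then requires a Littlewood--Paley theory for $\Delta_g$, wave operators, and linear and nonlinear profile decompositions.

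We use none of these. Apart from textbook facts, we quote four results, all of which are also quoted in~\cite{J}: the Euclidean theorem, the Strichartz and local smoothing estimates, and the boundedness of the Riesz transform. The savings come from three places.

First, the decay we need is a qualitative statement in $L^2$: a linear wave does not accumulate in a given sequence of balls. It therefore suffices to check it for a dense set of data, and this set may depend on the balls. We discard the null set of frequencies that could reach the balls, so there are no wavepackets to count.

Second, this argument handles balls of any radius $o(t)$ at no extra cost. Applied with radius $t^{3/4}$, it reduces the interaction between a dispersed wave and an \emph{arbitrary} function of bounded Strichartz norm to the Poincar\'e inequality.

Third, as a result, only one profile has to be extracted. We take it from the nonlinear solution itself, at a time when the potential energy is not small, so no time translations appear. The rest of the data is evolved by the induction hypothesis and is never decomposed.

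Several of the ideas are borrowed. Decay survives refocusing because different frequencies move along a geodesic at different speeds. This is the mechanism of~\cite{J}, where it is attributed to Tataru. Propagation in phase space is an established way to exclude reconcentration for wave equations; see Gallagher--G\'erard~\cite{GG} and Lafontaine--Laurent~\cite{LL}. The latter paper also compares linear flows with a common forcing term, as we do in Theorem~\ref{t:conv}. For long times we use a version of the pseudoconformal law~\cite{GV}, in the spirit of Enss's asymptotic observables~\cite{En}. Removing a single bubble is Bourgain's original form of the induction on energy~\cite{Bo}. Running the induction on short intervals, and the term ``extinction lemma'', come from Ionescu--Pausader~\cite{IP}. Our two nonlinear Morawetz estimates, Lemma~\ref{l:local} and Proposition~\ref{p:morawetz}, are adapted from~\cite[Sections 7 and 8]{J} and~\cite{Bo}, and are proved here in full.

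\textbf{Outline of paper}. Section~\ref{s:prelim} states the quoted results and sets up the local theory. In Section~\ref{s:conv} we compare the linear flow of a rescaled metric with a flat one, assuming the extinction lemma, which is proved in Section~\ref{s:ext}. Section~\ref{s:add} shows that a profile can be added to a weakly vanishing sequence of solutions. Section~\ref{s:induction} contains the induction on energy and the proof of global existence, and Section~\ref{s:scat} gives the spacetime bounds.

\section{Preliminaries}\label{s:prelim}

From now on $g$ is a metric as in Theorem~\ref{t:main}, and $F(z)=|z|^4z$. Balls, Lebesgue norms and the gradient $\nabla$ are Euclidean. For a metric $\gamma$ we write $\jb{\alpha,\beta}_\gamma=\gamma^{jk}\alpha_j\beta_k$ and $|\alpha|^2_\gamma=\jb{\alpha,\bar\alpha}_\gamma$. Fix $\chi\in C_0^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$, and put $\chi_{y,R}=\chi((\cdot-y)/R)$ and $\chi_R=\chi_{0,R}$.

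\subsection{Sobolev spaces and scaling}

The energy space is $\Hd=\{f\in L^6:\nabla f\in L^2\}$, with norm $\|\nabla f\|_2$. We use the following standard description of the lack of compactness of the Sobolev embedding.

\begin{lma}[{\cite{So}, \cite[Section 4.2]{KV}}]\label{l:invsob}
If $f_n$ is bounded in $\Hd$ and $\liminf\|f_n\|_6>0$, then there are $\lambda_n>0$ and $x_n\in\R^3$ such that a subsequence of $\lambda_n^{1/2}f_n(x_n+\lambda_n\,\cdot)$ has a nonzero weak limit in $\Hd$.
\end{lma}

We rescale the metric along with the solution. Regarding $g$ as a matrix-valued function, let
\[
\G=\{g(x_0+\lambda\,\cdot):x_0\in\R^3,\ \lambda\ge0\}.
\]
These metrics are uniformly comparable to $\delta$. So for $\gamma\in\G$ the propagators $e^{it\Delta_\gamma}$, which conserve $\int|f|^2d\gamma$ and $\int|df|_\gamma^2d\gamma$, are uniformly bounded on $L^2$ and on $\Hd$. When $\lambda>0$, the substitution
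\begin{equation}\label{e:scaling}
u\mapsto\lambda^{1/2}u(\lambda^2t,x_0+\lambda x)
\end{equation}
turns the equation and energy for $g$ into those for $g(x_0+\lambda\,\cdot)$.

\subsection{Linear estimates}

\begin{thm}\label{t:linear}
The following estimates hold.
\begin{itemize}
\item[(a)] \textup{(Strichartz; \cite{ST} with \cite{RT}, or \cite[Theorem 1.4]{BM}.)} If $2<q\le\infty$ and $\frac2q+\frac3r=\frac32$, then $\|e^{it\Delta_g}f\|_{L^qL^r(\R\times\R^3)}\lesssim\|f\|_2$.
\item[(b)] \textup{(Riesz transform; \cite[Theorem 1.1]{CCH}.)} If $1<r<3$, then $\|\nabla f\|_r\lesssim\|(-\Delta_g)^{1/2}f\|_r$.
\item[(c)] \textup{(Local smoothing; \cite[Theorem 1.1]{RT}.)} For Schwartz $f$, the solution $z=e^{it\Delta_g}f$, which remains Schwartz~\cite{CKS}, satisfies
\[
\int_\R\int_{B(0,1)}|\nabla z|^2+|z|^2\,dx\,dt\lesssim\|(-\Delta_g)^{1/4}f\|_2^2\lesssim\|f\|_2\|\nabla f\|_2.
\]
\end{itemize}
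\end{thm}

On a slab $I\times\R^3$ we use the norms
\[
\|u\|_{S}=\|\nabla u\|_{L^\infty L^2}+\|\nabla u\|_{L^{9/2}L^{54/19}},\qquad
\|u\|_{X}=\|\nabla u\|_{L^5L^{30/11}},\qquad
\|f\|_{N}=\|\nabla f\|_{L^1L^2},
\]
and write $X(I)$, and so on, when the interval matters. The norms $S$ and $X$ are invariant under \eqref{e:scaling}. H\"older's inequality gives
\begin{equation}\label{e:holder}
\|f\|_{30/11}\le\|f\|_2^{1/10}\|f\|_{54/19}^{9/10},\qquad \|f\|_{30}\le\|f\|_6^{1/10}\|f\|_{54}^{9/10}.
\end{equation}
By H\"older's inequality and Sobolev embedding, $\|u\|_{L^{10}_{t,x}}\lesssim\|\nabla u\|_{L^{10}L^{30/13}}\le\|u\|_S$ and
\begin{equation}\label{e:interp}
\|u\|_{L^5L^{30}}\lesssim\|u\|_X\le\|u\|_S,\qquad
\|u\|_{L^5L^{30}}\lesssim\|u\|_{L^\infty L^6}^{1/10}\|u\|_S^{9/10}.
\end{equation}
Parts (a) and (b) of Theorem~\ref{t:linear} and Minkowski's inequality show that, for $\gamma=g$ and $t_0\in I$,
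\begin{equation}\label{e:str}
\|u\|_{S(I)}\lesssim\|u(t_0)\|_{\Hd}+\|(i\partial_t+\Delta_\gamma)u\|_{N(I)}.
\end{equation}
The same bound holds uniformly for all $\gamma\in\G$. This follows by scaling, or, for the constant metrics, from the case $g=\delta$ by a linear change of variable.

\subsection{Local wellposedness}

A \emph{solution} for the metric $\gamma\in\G$ on an interval $I$ is a function $u\in C(I;\Hd)$ that has finite $X$ norm on compact subintervals and satisfies $(i\partial_t+\Delta_\gamma)u=F(u)$ in Duhamel form. Since $\frac4{30}+\frac{11}{30}=\frac12$,
\begin{equation}\label{e:nonlin}
\|F(u)\|_N\lesssim\|u\|_{L^5L^{30}}^4\|u\|_X,\qquad
\|F(u)-F(v)\|_N\lesssim(\|u\|_X+\|v\|_X)^4\|u-v\|_X.
\end{equation}
In particular, the energy and the $X$ norm of a solution control its $S$ norm, and hence its $L^{10}_{t,x}$ norm.

\begin{prop}[Stability]\label{p:stab}
For each $L$ there are $\eta_0,C>0$ with the following property. Let $\gamma\in\G$ and $t_0\in I$. Suppose that $\tilde u\in C(I;\Hd)$ solves $(i\partial_t+\Delta_\gamma)\tilde u=F(\tilde u)+e$, and that
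\[
\|\tilde u\|_{X(I)}\le L,\qquad \eta:=\|u_0-\tilde u(t_0)\|_{\Hd}+\|e\|_{N(I)}\le\eta_0.
\]
Then there is a solution $u$ for $\gamma$ on $I$ with $u(t_0)=u_0$ and $\|u-\tilde u\|_{S(I)}\le C\eta$.
\end{prop}

\begin{proof}
Divide $I$ into $O(1+L^5)$ intervals on which $\|\tilde u\|_X$ is less than a small constant, with $t_0$ as a division point. Treat these in turn, moving away from $t_0$. On each one, \eqref{e:str} and \eqref{e:nonlin} show that the Duhamel map for $u-\tilde u$ is a contraction on a small ball of $X$. The $S$ norm of its fixed point is at most a constant times the sum of $\eta$ and the $\Hd$ discrepancy at the starting endpoint. If $\eta_0$ is small in terms of $L$, the discrepancy stays small throughout.
\end{proof}

We record the usual consequences. Taking $\tilde u=e^{it\Delta_\gamma}u_0$ on a short interval gives local existence. On compact intervals, solutions depend continuously on their data in the $S$ norm. If $T<\infty$ and $\|u\|_{X([t_0,T))}<\infty$, then $F(u)\in N([t_0,T))$, so $u(t)$ converges in $\Hd$ as $t\to T$ and the solution continues past $T$. The same holds backward in time.

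For uniqueness, let $u,v\in C_t\Hd_x\cap L^{10}_{t,x}$ satisfy the Duhamel formula on a compact interval with the same data. Then $F(u)-F(v)\in L^2_{t,x}\subset L^1L^2$, so $u-v\in L^{10/3}_{t,x}$. Theorem~\ref{t:linear}(a), its dual and the Christ--Kiselev lemma~\cite{CK} give
\[
\|u-v\|_{L^{10/3}_{t,x}}\lesssim\|F(u)-F(v)\|_{L^{10/7}_{t,x}}\lesssim\bigl(\|u\|_{L^{10}_{t,x}}+\|v\|_{L^{10}_{t,x}}\bigr)^4\|u-v\|_{L^{10/3}_{t,x}}.
\]
Applying this on successive short intervals yields $u=v$.

The next statement is the Euclidean theorem, after a linear change of variable.

\begin{thm}[{\cite[Theorem 1.1 and Section 3]{CKSTT}}]\label{t:ckstt}
For a constant metric, every $\phi\in\Hd$ is the initial value of a global solution $v$ with $\|v\|_{S(\R)}<\infty$.
\end{thm}

\subsection{The Morawetz identity}

Let $(i\partial_t+\Delta_\gamma)u=\mu F(u)$ with $\mu\in\{0,1\}$. For a real weight $a$, put $M(t)=\int a|u|^2\,d\gamma$. Integration by parts gives
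\begin{align}
M'&=2\im\int\bar u\,\jb{da,du}_\gamma\,d\gamma,\label{e:M1}\\
M''&=\int4\Hess_\gamma a\,(du,d\bar u)-(\Delta_\gamma^2a)|u|^2+\frac{4\mu}3(\Delta_\gamma a)|u|^6\,d\gamma,\label{e:M2}
\end{align}
where indices are raised with $\gamma$. We use these identities for Schwartz linear solutions with $a=|x|^2$, and for nonlinear solutions with $a\in C_0^\infty$.

The second use, and the conservation of energy, are justified by approximation. On a compact interval, approximate $u(t_0)$ in $\Hd$ and $F(u)$ in $N\cap L^2_{t,x}$ by test functions, and solve the resulting linear problems. This gives smooth $u_k\to u$ in $S$ with $e_k=(i\partial_t+\Delta_\gamma)u_k-F(u_k)\to0$ in $N\cap L^2_{t,x}$. The time-integrated identities hold for $u_k$ up to errors $O(\|e_k\|_N+\|e_k\|_{L^2_{t,x}})$.

The weight $\jb x=(1+|x|^2)^{1/2}$ satisfies $\partial^2\jb x\ge\jb x^{-3}\delta$, $\Delta\jb x\ge2\jb x^{-1}$ and $\Delta^2\jb x=-15\jb x^{-7}$. Replacing $\delta$ by $g$ changes these expressions only in the unit ball, and there by $O(\|g-\delta\|_{C^3})$ when this norm is small. We can therefore fix an absolute $\varepsilon>0$ such that $\|g-\delta\|_{C^3}\le\varepsilon$ implies
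\begin{equation}\label{e:small}
\Hess_g\jb x>0,\qquad\Delta_g\jb x\ge\jb x^{-1},\qquad\Delta_g^2\jb x<0.
\end{equation}
We call such metrics \emph{nearly flat}. Smallness will be used only through \eqref{e:small}.

\section{Convergence of propagators}\label{s:conv}

A \emph{frame} is a sequence $(\lambda_n,x_n)\in(0,\infty)\times\R^3$. It defines metrics $g_n=g(x_n+\lambda_n\,\cdot)$, whose Laplacians, Hessians and energies we denote by $\Delta_n$, $\Hess_n$ and $E_n$. They satisfy
\begin{equation}\label{e:gn}
g_n=\delta\ \text{ outside }\ B_n:=B(-x_n/\lambda_n,1/\lambda_n),\qquad|\partial^kg_n|\lesssim_k\lambda_n^k.
\end{equation}
We call the frame \emph{Euclidean}, and assign it a constant metric $g_\infty$, in the following cases:
\begin{itemize}
\item[(a)] $\lambda_n\to\infty$ and $x_n/\lambda_n$ converges in $\R^3\cup\{\infty\}$, with $g_\infty=\delta$;
\item[(b)] $\lambda_n$ is bounded and $|x_n|\to\infty$, with $g_\infty=\delta$;
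\item[(c)] $\lambda_n\to0$ and $x_n\to x_\infty\in\R^3$, with $g_\infty=g(x_\infty)$.
\end{itemize}
Every frame has a subsequence that either is Euclidean or converges in $(0,\infty)\times\R^3$. The \emph{trivial} frame is $(\lambda_n,x_n)\equiv(1,0)$, and for it we set $g_\infty=g$.

We need only two properties of Euclidean frames, after which the three cases will not be distinguished again. The first is that, for some point $p$,
\begin{equation}\label{e:metricconv}
g_n\to g_\infty\quad\text{in }C^\infty_{\mathrm{loc}}(\R^3\setminus\{p\}).
\end{equation}
This is clear in case (c). In the other cases the balls $B_n$ shrink to a point or leave every compact set. The second property is that, for all $f\in H^2$,
\begin{equation}\label{e:lapconv}
\|\Delta_nf\|_2\lesssim\|\nabla^2f\|_2,\qquad\Delta_nf\to\Delta_\infty f\ \text{ in }L^2.
\end{equation}
Indeed, the first order coefficients of $\Delta_n$ are $O(\lambda_n1_{B_n})$, hence bounded in $L^3$, and the inequality follows by Sobolev embedding. These coefficients also tend to zero in $L^2_{\mathrm{loc}}$; in case (a) their $L^2$ norm is $O(\lambda_n^{-1/2})$. This gives the convergence for test functions, and then on $H^2$ by density.

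We compare solutions in the norm
\[
\|u\|_W=\sup_t\Bigl(\|u(t)\|_6+\sup_{y\in\R^3}\|\nabla u(t)\|_{L^2(B(y,\jb t^{3/4}))}\Bigr)\lesssim\|u\|_{L^\infty\Hd}.
\]

\begin{thm}\label{t:conv}
Fix a Euclidean frame, $\phi\in\Hd$ and $f\in L^1(\R;\Hd)$. For $n\le\infty$, let $v_n$ solve
\[
(i\partial_t+\Delta_n)v_n=f,\qquad v_n(0)=\phi.
\]
Then $\|v_n-v_\infty\|_{W(\R)}\to0$.
\end{thm}

\begin{proof}
Put $r_n=v_n-v_\infty$. Suppose first that $f=0$. By density we may take $\phi$ to be Schwartz. Then $r_n$, $\nabla r_n$ and $\Delta_nr_n$ are bounded in $L^\infty L^2$, the last by \eqref{e:lapconv}. We claim that
\[
m_n:=\sup_{t,y}\|r_n(t)\|_{L^2(B(y,2\jb t^{3/4}))}\to0.
\]
It suffices to test this along sequences $(t_n,y_n)$ for which $t_n$ is bounded or $|t_n|\to\infty$. If $|t_n|\le T$, then Duhamel's formula, \eqref{e:lapconv} and dominated convergence give
\[
\|r_n(t_n)\|_2\lesssim\int_{-T}^T\|(\Delta_n-\Delta_\infty)v_\infty(s)\|_2\,ds\to0.
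\]
If $|t_n|\to\infty$, then both $v_n(t_n)$ and $v_\infty(t_n)$ have vanishing mass on the balls in question. For $v_\infty$ this follows from $\|v_\infty(t)\|_\infty\lesssim|t|^{-3/2}$, and for $v_n$ it is Proposition~\ref{p:ext} below. This proves the claim.

Now let $\kappa=\chi_{y,\jb t^{3/4}}$. Uniformly in $t$ and $y$,
\[
\int\kappa|dr_n|_{g_n}^2\,dg_n=-\int\bar r_n\bigl(\kappa\Delta_nr_n+\jb{d\kappa,dr_n}_{g_n}\bigr)\,dg_n\lesssim m_n.
\]
Sobolev embedding on a grid of unit cubes $Q$ then gives
\[
\|r_n(t)\|_6^6\lesssim\sum_Q\|r_n(t)\|_{H^1(Q)}^6\le\|r_n(t)\|_{H^1}^2\sup_Q\|r_n(t)\|_{H^1(Q)}^4\to0
\]
uniformly in $t$. Thus $\|r_n\|_W\to0$.

For general $f$, write $V_n(t)=e^{it\Delta_n}-e^{it\Delta_\infty}$. By Duhamel's formula,
\[
\|r_n\|_W\le\|V_n(\cdot)\phi\|_W+\int_\R\|V_n(\cdot-s)f(s)\|_W\,ds.
\]
A ball of radius $\jb t^{3/4}$ is covered by $O_s(1)$ balls of radius $\jb{t-s}^{3/4}$. So by the case already proved, the integrand tends to zero for almost every $s$. It is also $O(\|f(s)\|_{\Hd})$, and dominated convergence applies.
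\end{proof}

\section{An extinction lemma}\label{s:ext}

\begin{prop}\label{p:ext}
Fix a Euclidean frame. Let $|t_n|\to\infty$, $y_n\in\R^3$ and $R_n=o(|t_n|)$. Then for every $\phi\in L^2$,
\begin{equation}\label{e:ext}
\|e^{it_n\Delta_n}\phi\|_{L^2(B(y_n,R_n))}\to0.
\end{equation}
\end{prop}

We use the following facts from the semiclassical calculus~\cite[Chapter 4]{Z}. Write
\[
b(x,hD)f=(2\pi)^{-3}\int e^{ix\cdot\xi}\,b(x,h\xi)\hat f(\xi)\,d\xi,\qquad0<h\le1,
\]
and let $b$ range over smooth symbols supported in a fixed compact set $K\times K'\subset\R^3\times\R^3$. The norm of $b(x,hD)$ on $L^2$ is controlled by finitely many derivatives of $b$, uniformly in $h$. If $\kappa\in C_0^\infty$ equals $1$ near $K$, and $H_\gamma=\gamma^{jk}(x)\xi_j\xi_k$, then
\begin{equation}\label{e:comm}
-ih[\Delta_\gamma,b(x,hD)\kappa]=\{H_\gamma,b\}(x,hD)+O_{L^2\to L^2}(h),
\end{equation}
where $\{H,b\}=\partial_\xi H\cdot\partial_xb-\partial_xH\cdot\partial_\xi b$. The commutator involves $\gamma$ only near $\supp\kappa$. The error is therefore uniform when $b$ is bounded in $C^\infty$ and $\gamma\in\G$ is bounded in $C^\infty$ on a neighborhood of $\supp\kappa$.

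\begin{proof}[Proof of Proposition~\ref{p:ext}]
We may pass to subsequences. By complex conjugation assume $t_n>0$, and by enlarging the radii assume $R_n\to\infty$. Assume also that $y_n/t_n\to y\in\R^3\cup\{\infty\}$. With these sequences fixed, the functions $\phi$ satisfying \eqref{e:ext} form a closed subspace of $L^2$. So it is enough to treat a dense set of $\phi$, which may depend on the sequences.

Put $\rho_n=(1+|x_n|)/\lambda_n$, so that $B_n\subset B(0,\rho_n)$. We may assume that either $t_n=O(\rho_n)$ or $\rho_n=o(t_n)$.

\subsection*{The semiclassical regime}
Suppose that $t_n=O(\rho_n)$. Set $h=1/t_n$ and $\ell_n=\lambda_nt_n$, so that $\ell_n\lesssim1+|x_n|$. The function $u_n(s,x)=h^{-3/2}(e^{ist_n\Delta_n}\phi)(x/h)$ solves
\[
(\partial_s-ih\Delta_{\gamma_n})u_n=0,\qquad\gamma_n=g(x_n+\ell_n\,\cdot).
\]
Any neighborhood of $y$ contains $B(hy_n,hR_n)$ for large $n$. It therefore suffices to show that $u_n(1)\to0$ in $L^2$ on some neighborhood of $y$.

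Along a subsequence, $\gamma_n\to\gamma\in\G$ in $C^\infty_{\mathrm{loc}}(\Omega)$, where either $\Omega=\R^3$, or $\gamma=\delta$ and $\Omega$ is the complement of one nonzero point. If $x_n$ is bounded, this holds because $\ell_n$ is bounded too. If $|x_n|\to\infty$, note that $\gamma_n=\delta$ outside $B(c_n,|c_n|/|x_n|)$, where $c_n=-x_n/\ell_n$ satisfies $|c_n|\gtrsim1$. Along a subsequence these balls leave every compact set or shrink to a nonzero point.

Let $\Phi_s=(x^s,\xi^s)$ be the Hamiltonian flow of $H_\gamma$, and consider the open sets
\[
V=\{(x,\xi):x^s(x,\xi)\in\Omega\text{ for }0\le s\le1,\ x^1(x,\xi)\ne y\},\qquad U=\{\xi:(0,\xi)\in V\}.
\]
The complement of $U$ has measure zero. Indeed, the first condition excludes at most a ray. As for the second, if $\xi\neq0$ then $\sigma\mapsto x^1(0,\sigma\xi)=x^\sigma(0,\xi)$ is a geodesic of nonzero speed. It passes through $y$ only for isolated values of $\sigma$, and we integrate in polar coordinates. We may thus assume that $\hat\phi\in C_0^\infty(U)$.

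Choose $b\in C_0^\infty(V)$ equal to $1$ on $\{0\}\times\supp\hat\phi$, and let $b_s=b\circ\Phi_{-s}$ for $0\le s\le1$. Then $\partial_sb_s+\{H_\gamma,b_s\}=0$. All the $b_s$ are supported over one compact set $K\subset\Omega$ containing $0$, and $b_1(x,\xi)=0$ for $x$ near $y$. Take $\kappa\in C_0^\infty(\Omega)$ equal to $1$ near $K$, and put $A_s=b_s(x,hD)\kappa$. By \eqref{e:comm},
\[
(\partial_s-ih\Delta_{\gamma_n})(A_su_n)=\{H_{\gamma_n}-H_\gamma,b_s\}(x,hD)u_n+O_{L^2}(h),
\]
which tends to zero in $L^2$, uniformly in $s$. At $s=0$, a change of variable gives
\[
\|A_0u_n(0)-u_n(0)\|_2=\|b(hx,D)(\kappa(h\,\cdot)\phi)-\phi\|_2\to0.
\]
Here we used that $\kappa(h\,\cdot)\phi\to\phi$ in $L^2$, and that $b(hx,D)\phi\to b(0,D)\phi=\phi$ pointwise, with a uniform bound $O(\jb x^{-2})$ from integration by parts in $\xi$. Duhamel's formula now yields $\|A_1u_n(1)-u_n(1)\|_2\to0$. Since $A_1u_n(1)$ vanishes on a fixed neighborhood of $y$, this case is complete.

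\subsection*{The long-time regime}
Suppose that $\rho_n=o(t_n)$. For Schwartz $\phi$, let
\[
z=e^{it\Delta_n}\phi,\qquad M(t)=\int|x|^2|z|^2\,dg_n,\qquad D_n=\int|dz|_{g_n}^2\,dg_n.
\]
The quantity $D_n$ is independent of $t$, and $D_n$, $M(0)$ and $M'(0)$ are bounded in $n$. By \eqref{e:gn}, and because $\lambda_n\rho_n\ge1$,
\[
\bigl|\Hess_n|x|^2-2g_n\bigr|\lesssim\lambda_n\rho_n1_{B_n},\qquad\bigl|\Delta_n^2|x|^2\bigr|\lesssim\lambda_n^3\rho_n1_{B_n}.
\]
So \eqref{e:M2} and the rescaled form of Theorem~\ref{t:linear}(c) give
\[
\int_\R|M''-8D_n|\,dt\lesssim\rho_n\lambda_n\int_\R\int_{B_n}|\nabla z|^2+\lambda_n^2|z|^2\,dx\,dt\lesssim\rho_n\|\phi\|_2\|\nabla\phi\|_2.
\]
It follows that $M'(t_n)=8D_nt_n+o(t_n)$ and $M(t_n)=4D_nt_n^2+o(t_n^2)$. If $y=\infty$, then \eqref{e:ext} follows from $M(t_n)\lesssim t_n^2$ by Chebyshev's inequality.

Now let $y$ be finite. From here on all functions are evaluated at time $t_n$. The $1$-form $\theta=d|x|^2/(4t_n)$ satisfies
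\begin{equation}\label{e:theta}
|\theta|_{g_n}^2=\frac{|x|^2}{4t_n^2}+O\Bigl(\frac{\rho_n^2}{t_n^2}\Bigr)
\end{equation}
uniformly in $x$. Expanding the square and using \eqref{e:M1}, we obtain, for any Schwartz datum,
\begin{equation}\label{e:pc}
\int|dz-iz\theta|_{g_n}^2\,dg_n=D_n-\frac{M'(t_n)}{4t_n}+\frac{M(t_n)}{4t_n^2}+o(1)=o(1).
\end{equation}

Let $\omega=|y|^2/4$. Since the sphere $g_\infty^{jk}\xi_j\xi_k=\omega$ is a null set, the functions $-(\Delta_\infty+\omega)\psi$ with $\psi$ Schwartz are dense in $L^2$. Take $\phi$ of this form, and put $\zeta=e^{it_n\Delta_n}\psi$. By \eqref{e:lapconv}, $z=-(\Delta_n+\omega)\zeta+o(1)$ in $L^2$. Let $\kappa_n=\chi_{y_n,R_n}$, so that $\|\nabla\kappa_n\|_\infty\to0$. We integrate by parts and then apply \eqref{e:pc} to both $z$ and $\zeta$:
\begin{align*}
\int\kappa_n|z|^2\,dg_n&=\int\kappa_n\bigl(\jb{dz,d\bar\zeta}_{g_n}-\omega z\bar\zeta\bigr)\,dg_n+o(1)\\
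&=\int\kappa_n\bigl(|\theta|_{g_n}^2-\omega\bigr)z\bar\zeta\,dg_n+o(1).
\end{align*}
By \eqref{e:theta}, $|\theta|_{g_n}^2\to\omega$ uniformly on $\supp\kappa_n$. Hence the right side tends to zero.
\end{proof}

\section{Adding a nonlinear profile}\label{s:add}

In this section $I_n\ni0$ are compact intervals, and we make the following assumption.
\begin{itemize}
\item[(H)] The frame is Euclidean or trivial. If it is trivial, then $|I_n|\to0$ or $g$ is nearly flat.
\end{itemize}

\begin{prop}\label{p:add}
Assume \textup{(H)}. Let $v$ be a solution for $g_\infty$ with finite $S$ norm on an interval containing all the $I_n$. Let $w_n$ be solutions for $g_n$ on $I_n$ such that
\[
\sup_n\|w_n\|_{S(I_n)}<\infty,\qquad w_n(0)\rightharpoonup0\ \text{ in }\Hd.
\]
Then for large $n$ the solution $u_n$ for $g_n$ with $u_n(0)=v(0)+w_n(0)$ exists on $I_n$, and $\|u_n\|_{X(I_n)}$ is bounded.
\end{prop}

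The proof needs two lemmas. The first says that an error which is small in $W$ has little effect on the nonlinearity, even if its Strichartz norm is not small.

\begin{lma}\label{l:W}
If $w_n$ and $r_n$ are any sequences bounded in $S(I_n)$, and $\|r_n\|_{W(I_n)}\to0$, then
\[
\|F(w_n+r_n)-F(w_n)\|_{N(I_n)}\to0.
\]
\end{lma}

\begin{proof}
Dropping the index, we have
\[
|\nabla(F(w+r)-F(w))|\lesssim|w|^4|\nabla r|+|r|(|w|+|r|)^3|\nabla(w+r)|.
\]
The last term tends to zero in $L^1L^2$, because $\|r\|_{L^5L^{30}}\to0$ by \eqref{e:interp}.

For the first term, fix $A\ge1$. At time $t$, tile $\R^3$ by cubes $Q$ of side $R=A\jb t^{3/4}$, and let $w_Q$ be the mean of $w$ on $Q$. By the H\"older and Poincar\'e--Sobolev inequalities,
\[
|w_Q|\le R^{-1/2}\|w\|_6,\qquad\|w-w_Q\|_{L^{30}(Q)}\lesssim\|\nabla w\|_{L^{30/11}(Q)},
\]
with a constant independent of $R$. Hence
\[
\bigl\||w|^4\nabla r\bigr\|_{L^2(Q)}\lesssim R^{-2}\|w\|_6^4\|\nabla r\|_{L^2(Q)}+\|\nabla w\|_{L^{30/11}(Q)}^4\|\nabla r\|_{L^{30/11}(Q)}.
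\]
Taking the $\ell^2$ norm over the cubes and using $\ell^{30/11}\subset\ell^8$, we get
\[
\bigl\||w|^4\nabla r\bigr\|_2\lesssim A^{-2}\jb t^{-3/2}\|w\|_6^4\|\nabla r\|_2+\|\nabla w\|_{30/11}^4\sup_Q\|\nabla r\|_{L^{30/11}(Q)}.
\]
Each cube is covered by $O(A^3)$ balls of radius $\jb t^{3/4}$. So by \eqref{e:holder}, the supremum is at most a constant times $(A^{3/2}\|r\|_W)^{1/10}\|\nabla r\|_{54/19}^{9/10}$. Integrating in time gives
\[
\bigl\||w|^4\nabla r\bigr\|_{L^1L^2}\lesssim\|w\|_S^4\Bigl(A^{-2}\|r\|_S+A^{3/20}\|r\|_W^{1/10}\|r\|_S^{9/10}\Bigr).
\]
Let $n\to\infty$ and then $A\to\infty$.
\end{proof}

The second lemma turns weak convergence of the data into strong local convergence of the solutions.

\begin{lma}\label{l:local}
Assume \textup{(H)}, and let $w_n$ be as in Proposition~\ref{p:add}, extended by zero to $t\notin I_n$. Then $|w_n|+|\nabla w_n|\to0$ in $L^{5/2}_{\mathrm{loc}}(\R\times\R^3)$.
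\end{lma}

\begin{proof}
The sequence is bounded in $L^{30/11}_{\mathrm{loc}}$ and $\frac{30}{11}>\frac52$, so it suffices to prove local convergence in measure. This is obvious if $|I_n|\to0$. We may therefore assume that the frame is Euclidean, or that it is trivial and \eqref{e:small} holds. Fix $T$ and let $J_n=I_n\cap[-T,T]$.

With the weight $\chi_R^2$, identity \eqref{e:M1} gives $|M'|\lesssim R^{-1}M^{1/2}$. Thus
\[
\sup_{t\in J_n}\|\chi_Rw_n(t)\|_2\lesssim\|\chi_Rw_n(0)\|_2+T/R.
\]
For fixed $R$, the first term on the right tends to zero by Rellich's theorem. Since $R$ can be taken arbitrarily large,
\begin{equation}\label{e:locmass}
\sup_{t\in J_n}\|w_n(t)\|_{L^2(B)}\to0\quad\text{for every ball }B.
\end{equation}

It remains to treat the gradient. Let $K\subset\R^3\setminus\{p\}$ be compact, with $p$ as in \eqref{e:metricconv}; for the trivial frame, $p$ is arbitrary. We choose a smooth weight $a$ with bounded gradient such that $\Hess_\infty a$ is nonnegative everywhere and positive definite on $K$. For the trivial frame take $a=\jb x$. For a Euclidean frame take $a=\beta(|x-p|)$, where $\beta=0$ on $[0,\sigma]$, $\beta''>0$ on $(\sigma,\infty)$, $\beta'$ is bounded, and $0<\sigma<\operatorname{dist}(p,K)$.

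Put $a_R=\chi_Ra$. Then $\Hess_\infty a_R=\chi_R\Hess_\infty a+O(1/R)$. In the Euclidean case $a_R$ vanishes near $p$, so in both cases $g_n\to g_\infty$ smoothly on $\supp a_R$. Consequently, for each large $R$ and all sufficiently large $n$,
\[
\Hess_na_R\ge(c1_K-C/R)\,g_n,\qquad\Delta_na_R\ge-3C/R,\qquad|\Delta_n^2a_R|\le C_R1_{B(0,2R)},
\]
where $c,C>0$ do not depend on $R$. Integrate \eqref{e:M2} over $J_n$ with this weight. By \eqref{e:M1} and \eqref{e:locmass}, the boundary terms and the term containing $\Delta_n^2a_R$ tend to zero. As the energies are bounded, we are left with
\[
\limsup_{n\to\infty}\int_{J_n}\int_K|\nabla w_n|^2\,dx\,dt\lesssim T/R.
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:add}]
Let $v_n$ solve the linear problem
\[
(i\partial_t+\Delta_n)v_n=F(v),\qquad v_n(0)=v(0),
\]
and put $r_n=v_n-v$. By \eqref{e:str} and \eqref{e:nonlin}, $r_n$ is bounded in $S(I_n)$. For the trivial frame $r_n=0$. For a Euclidean frame, Theorem~\ref{t:conv}, with $F(v)$ extended by zero, gives $\|r_n\|_{W(I_n)}\to0$.

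The function $\tilde u_n=v_n+w_n$ has the required initial value and is bounded in $X(I_n)$. By Proposition~\ref{p:stab}, it is enough to show that its error
\[
F(v)+F(w_n)-F(v+w_n+r_n)
\]
tends to zero in $N(I_n)$. Lemma~\ref{l:W}, applied to $v+w_n$, lets us delete $r_n$. By \eqref{e:nonlin}, the remaining expression depends continuously on $v\in X$, uniformly in $n$. So we may replace $v$ by a function in $C_0^\infty(\R\times\R^3)$, with support $\Sigma$, say. Then
\[
|\nabla(F(v)+F(w_n)-F(v+w_n))|\lesssim_v1_\Sigma\,(|w_n|+|\nabla w_n|)(1+|w_n|^3).
\]
On $\Sigma$, the factor $|w_n|+|\nabla w_n|$ tends to zero in $L^{5/2}_{t,x}$ by Lemma~\ref{l:local}, and $1+|w_n|^3$ is bounded in $L^{5/3}L^{10}$. By H\"older's inequality the product tends to zero in $L^1L^2$.
\end{proof}

\section{Induction on energy and global wellposedness}\label{s:induction}

Unless another metric is named, solutions are now solutions for $g$. We first show that a large $X$ norm forces the potential energy to be bounded below at some time.

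\begin{lma}\label{l:conc}
For each $E_0$ there are $L,c>0$ such that any solution on an interval $J$ with $E(u)\le E_0$ and $\|u\|_{X(J)}>L$ satisfies $\|u(t)\|_6\ge c$ for some $t\in J$.
\end{lma}

\begin{proof}
Shrink $J$ so that $\|u\|_{X(J)}=L$. By \eqref{e:str} and \eqref{e:nonlin},
\[
L\le\|u\|_{S(J)}\le CE_0^{1/2}+CL\|u\|_{L^5L^{30}}^4\lesssim E_0^{1/2}+L^5.
\]
With $L=2CE_0^{1/2}+1$, this gives $\|u\|_{L^5L^{30}}\gtrsim1$ and $\|u\|_{S(J)}\lesssim_{E_0}1$. Now apply \eqref{e:interp}.
\end{proof}

We run the induction in two settings at once, one for each half of Theorem~\ref{t:main}.
\begin{itemize}
\item[(I)] The metric is arbitrary, and a sequence of compact intervals $I_n$ is \emph{allowed} if $|I_n|\to0$.
\item[(II)] The metric is nearly flat, and every sequence of compact intervals is allowed.
\end{itemize}
A \emph{blowup sequence} is a sequence of solutions $u_n$ on allowed intervals $I_n$ such that $\|u_n\|_{X(I_n)}\to\infty$ and $E(u_n)$ has a finite limit. Our goal is to show that there are none.

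If blowup sequences exist, let $E_c$ be the infimum of their limiting energies. A diagonal argument shows that it is attained. We call a blowup sequence \emph{minimal} if $E(u_n)\to E_c$. The definition of $E_c$ supplies the induction hypothesis:
\begin{itemize}
\item[($*$)] If $I_n\ni0$ are allowed and $\limsup E(f_n)<E_c$, then for large $n$ the solutions with data $f_n$ exist on $I_n$ and are bounded in $S(I_n)$.
\end{itemize}
Indeed, if this failed, then by the continuation criterion a subsequence of these solutions, restricted to suitable subintervals of $I_n$, would be a blowup sequence of smaller energy.

\begin{prop}\label{p:compact}
In either setting, let $u_n$ be a minimal blowup sequence, and let $t_n\in I_n$ satisfy $\liminf\|u_n(t_n)\|_6>0$. Then a subsequence of $u_n(t_n)$ converges in $\Hd$.
\end{prop}

\begin{proof}
Translate in time so that $t_n=0$. By Lemma~\ref{l:invsob}, along a subsequence there is a frame for which
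\[
\lambda_n^{1/2}u_n(0,x_n+\lambda_n\,\cdot)=\phi+f_n,\qquad\phi\ne0,\qquad f_n\rightharpoonup0\ \text{ in }\Hd.
\]
If $(\lambda_n,x_n)$ converges in $(0,\infty)\times\R^3$, then $u_n(0)$ itself has a nonzero weak limit. So we may assume that the frame is Euclidean or trivial.

In both cases $g_n\to g_\infty$ boundedly and almost everywhere. Thus $E_n(\phi)\to E_\infty(\phi)$. Also, $\sqrt{\det g_n}\,g_n^{jk}\partial_j\phi$ converges strongly in $L^2$, so its pairing with $\partial_kf_n$ tends to zero. For the potential energy,
\[
\int\bigl||\phi+f_n|^6-|\phi|^6-|f_n|^6\bigr|\,dx\lesssim\int|\phi||f_n|^5+|\phi|^5|f_n|\,dx\to0,
\]
as one sees by approximating $\phi$ by test functions and using that $f_n\to0$ in $L^5_{\mathrm{loc}}$. Since $E_n(\phi+f_n)=E(u_n)$, we conclude that
\begin{equation}\label{e:decouple}
E_n(f_n)\to E_c-E_\infty(\phi)<E_c.
\end{equation}
If the frame is trivial and $E(\phi)=E_c$, then $f_n\to0$ in $\Hd$, which is the desired conclusion. We show that every other case is impossible.

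Let $I_n'=\lambda_n^{-2}I_n$, and note that (H) holds for these intervals. By \eqref{e:decouple}, ($*$) and the scaling \eqref{e:scaling}, for large $n$ the solutions $w_n$ for $g_n$ with data $f_n$ exist on $I_n'$ and are bounded in $S(I_n')$. Let $v$ be the solution for $g_\infty$ with data $\phi$. It has finite $S$ norm on an interval that contains $I_n'$ for all large $n$:
\begin{itemize}
\item for a Euclidean frame, by Theorem~\ref{t:ckstt};
\item for the trivial frame in setting (I), by local existence;
\item for the trivial frame in setting (II), by ($*$) on the intervals $[-n,n]$, because $E(\phi)<E_c$.
\end{itemize}
Proposition~\ref{p:add}, uniqueness and scaling now show that $\|u_n\|_{X(I_n)}$ is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: global existence]
Uniqueness was shown in Section~\ref{s:prelim}. If the lifespan of a solution has a finite endpoint, then its $X$ norm is infinite on every subinterval reaching that endpoint. So blowup sequences exist in setting (I). Let $u_n$ be a minimal one. By Lemma~\ref{l:conc} and Proposition~\ref{p:compact}, there are $t_n\in I_n$ such that a subsequence of $u_n(t_n)$ converges to some $\phi\in\Hd$. The solution with data $\phi$ exists on some interval $[-\tau,\tau]$, which contains $I_n-t_n$ for large $n$. Proposition~\ref{p:stab} then bounds $\|u_n\|_{X(I_n)}$ along this subsequence, a contradiction.
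\end{proof}

\section{Scattering for nearly flat metrics}\label{s:scat}

Assume now that $g$ is nearly flat. The last ingredient is the localized Morawetz inequality.

\begin{prop}\label{p:morawetz}
If $u$ is a solution and $I$ is a compact interval with $|I|\ge1$, then
\[
\int_I\int_{\R^3}\frac{|u|^6}{\jb x}\,dx\,dt\lesssim|I|^{1/2}E(u).
\]
\end{prop}

\begin{proof}
Use the weight $a=\chi_R\jb x$ with $R=|I|^{1/2}$. Since $|\nabla a|\lesssim1$ and $\|u\|_{L^2(B(0,2R))}\lesssim R\|\nabla u\|_2$, identity \eqref{e:M1} gives $|M'|\lesssim RE(u)$. On $B(0,R)$ we have \eqref{e:small}. On $B(0,2R)\setminus B(0,R)$ the metric is flat, $|\partial^2a|\lesssim R^{-1}$ and $|\Delta^2a|\lesssim R^{-3}$. Hence \eqref{e:M2} gives
\[
M''\ge\int_{B(0,R)}\frac{|u|^6}{\jb x}\,dg-\frac CRE(u)\ge\int_{\R^3}\frac{|u|^6}{\jb x}\,dg-\frac{C+6}RE(u).
\]
Integrate over $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: spacetime bounds]
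Suppose that blowup sequences exist in setting (II), and let $u_n$ be a minimal one. As before, there are $t_n\in I_n$ such that $u_n(t_n)\to\phi$ in $\Hd$ along a subsequence, and $E(\phi)=E_c$. Write $u^\psi$ for the global solution with data $\psi$, and put $u=u^\phi$. Proposition~\ref{p:stab} forces $\|u\|_{X(\R)}=\infty$. Replacing $u(t)$ by $\bar u(-t)$ if necessary, we may assume that $\|u\|_{X([0,\infty))}=\infty$.

Take $L$ and $c$ from Lemma~\ref{l:conc} with $E_0=E_c$, and let $\mathcal K$ be the closure in $\Hd$ of
\[
\{u(t):t\ge0,\ \|u(t)\|_6\ge c\}.
\]
This set is nonempty and does not contain $0$. It is compact by Proposition~\ref{p:compact}, because for any times $s_n\ge0$ the restrictions of $u$ to $[0,s_n+n]$ form a minimal blowup sequence.

Every $\psi\in\mathcal K$ satisfies $\|u^\psi\|_{X([0,\infty))}=\infty$, since otherwise stability would give $u$ a finite forward norm. The sets $\{\psi:\|u^\psi\|_{X([1,T])}>L\}$ are therefore an increasing open cover of $\mathcal K$, and one value of $T$ suffices. By Lemma~\ref{l:conc}, whenever $t\ge0$ and $u(t)\in\mathcal K$, there is $t'\in[t+1,t+T]$ with $u(t')\in\mathcal K$. We obtain times $\tau_0<\tau_1<\cdots$ with
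\[
u(\tau_k)\in\mathcal K,\qquad1\le\tau_{k+1}-\tau_k\le T.
\]
The functional $\psi\mapsto\int_0^1\int\jb x^{-1}|u^\psi|^6\,dx\,dt$ is continuous and positive on $\mathcal K$, so it has a minimum $\eta>0$ there. Proposition~\ref{p:morawetz} now gives
\[
k\eta\le\int_{\tau_0}^{\tau_k}\int_{\R^3}\frac{|u|^6}{\jb x}\,dx\,dt\lesssim(kT)^{1/2}E_c,
\]
which is false for large $k$.

Hence there are no blowup sequences in setting (II). That is, for each $E_0$ the solutions with energy at most $E_0$ are bounded in $X(\R)$. By \eqref{e:str} and \eqref{e:nonlin} they are bounded in $S(\R)$, and so in $L^{10}_{t,x}(\R\times\R^3)$.
\end{proof}

In particular $F(u)\in L^1(\R;\Hd)$. So $e^{-it\Delta_g}u(t)$ converges in $\Hd$ as $t\to\pm\infty$, and every solution scatters.

\end{document}
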